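\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[all]{xy}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\ttop}{\mathrm{top}}
\newcommand{\Alg}{\mathrm{Alg}}
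\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\on}{\;\mathrm{on}\;}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}
\title[The Hodge conjecture for matrix factorizations]{On the Hodge conjecture for local stacky matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the Chern character for the differential graded category of $G$-equivariant matrix factorizations of an isolated hypersurface singularity, where $G$ is a finite group. It consists of the classes from homotopy $K$-theory that lie in the Brieskorn lattice. This proves the variational Hodge conjecture for deformations of positive weight of a quasihomogeneous singularity, and it reduces the Hodge conjecture for every semi-quasihomogeneous singularity to the classical one for its principal part.
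\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. The Hodge conjecture predicts the image of the diagonal arrow in the diagram
\[ \xymatrix{ K_0^{\ttop}(X)_\QQ \ar[r]^-{\cong} & \bigoplus_p H^{2p}(X;\QQ(p)) \\
 K_0(X)_\QQ \ar[ru]_{\ch} \ar[u] & } \]
A rational class should be algebraic as soon as its component of degree $2p$ lies in $F^p$ for every $p$. Grothendieck's standard conjecture D predicts the kernel of the same arrow, so the two conjectures together compute $K_0(X)_\QQ$ modulo numerical equivalence. The weaker variational Hodge conjecture says that an algebraic class which stays Hodge in a family stays algebraic. Under suitable hypotheses such a class lifts to every finite order \cite{BEK,Mo}, but no general method is known for algebraizing the lifts.

For matrix factorizations of an isolated hypersurface singularity, the kernel of the Chern character was found by Brown and Walker \cite{BW1}, and by B.~Kim and T.~Kim \cite{KK} in the presence of a finite group $G$. A Hodge conjecture for its image was proposed by Efimov \cite{Ef}; see \cite{BFK} for graded factorizations. For a homogeneous polynomial, Brown and Walker \cite{BW2} showed that the problem is equivalent to the Hodge conjecture for the projective hypersurface. Without homogeneity there is a further obstruction. The Chern character lies in the Brieskorn lattice, and this lattice varies even in families where the mixed Hodge structure is constant. We prove that, for every singularity, this is the only further obstruction.

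Write $\Alg$ and $\Mot$ for the images in periodic cyclic homology $HP_0$ of rational $K$-theory and of rational homotopy $K$-theory. Write $\Hdg$ for the rational classes that lie in negative cyclic homology $HN_0$; see Definition~\ref{def}. The Hodge conjecture is the equality $\Alg=\Hdg$.

\begin{theorem*}
Assume \ref{as1} and \ref{as2} in \S~\ref{link}, and let $G$ be a finite group of linear symmetries of $f$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $\MF_G(Q,f)$ we have $\Alg=\Mot\cap HN_0$.
\item Let $f$ be semi-quasihomogeneous in $2p+2\geq4$ variables, and let $X$ be the weighted projective hypersurface defined by its principal part. Then $\Hdg(\MF(Q,f))$ embeds canonically in the space of primitive Hodge classes of $X$. A Hodge class of $\MF(Q,f)$ is algebraic if and only if its image is algebraic on $X$.
\item The Hodge conjecture holds for $\MF_G(Q,f)$ in the following cases.
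\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ is semi-quasihomogeneous, $G$ preserves the grading, and the classical Hodge conjecture holds for the hypersurfaces that the principal part defines on the fixed spaces of the elements of $G$.
\item The Hessian of $f$ at the origin has corank at most $4$.
\end{enumerate}
\end{enumerate}
\end{theorem*}

Part (2) is the variational Hodge conjecture, algebraization included, for the deformation from the principal part to $f$. It needs no semiregularity hypothesis and no conjecture about $X$. It follows that the Hodge conjecture for all semi-quasihomogeneous orbifolds is equivalent to the classical conjecture for smooth hypersurfaces. Combined with the recent preprint \cite{OA} on CM abelian varieties, it gives the conjecture for all invertible polynomials with arbitrary terms of higher weight and diagonal $G$ (Corollary~\ref{cor}). Whenever the conjecture holds, \cite{KK} identifies the rational numerical Grothendieck group with $\Hdg$.

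We do not prove the Hodge conjecture for every $f$, as that would include the classical conjecture for hypersurfaces. By (1), what remains is a question about one projective scheme, the exceptional divisor of a resolution (Remark~\ref{general}).

The proof rests on the comparison of $K$-theory with homotopy $K$-theory by Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{CHSW,CHW}, in the filtered form of Elmanto and Morrow \cite{EM}. Burke, Popa and Shen \cite{BPS} study negative $K$-groups by such methods under higher Du Bois hypotheses, which make the two theories agree in a range. Here the two theories differ, and we identify the obstruction. Case (3b) is in essence the classical description of local divisor class groups \cite{BS}.

\subsection{Outline of paper}
In \S~\ref{link} and \S~\ref{filt} we describe the local cohomology of the singularity and prove the vanishing statements on which the argument depends. In \S~\ref{exc} we relate this cohomology to exceptional fibres. The equivariant categories and their Hodge classes are defined in \S~\ref{gmat} and \S~\ref{chern}, and \S~\ref{fixed} reduces every question to the trivial group. In \S~\ref{bdry} we pass from matrix factorizations to negative $K$-theory with supports, whose motivic filtration is recalled in \S~\ref{motfil}. In \S~\ref{mainproof} we prove the lifting theorem, Theorem~\ref{lift}, and deduce the main theorem.

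\section{The link and its mixed Hodge structure}

\subsection{Local cohomology and the link}\label{link}
Assume that
\begin{enumerate}[label=(\roman*)]
\item $Q$ is $\CC[x_0,\dots,x_n]$, or its localization at one polynomial not vanishing at the origin;\label{as1}
\item $f\in\fm^2$ is a polynomial, where $\fm=(x_0,\dots,x_n)$, and the origin is its only critical point on $U:=\Spec Q$.\label{as2}
\end{enumerate}
The localization serves only to discard distant critical points. Put $Y:=\Spec Q/(f)$. For the rest of this section, $n=2p+1\geq3$.

For a presheaf of spectra $F$, let $F(Y\on0)$ be the fibre of $F(Y)\to F(Y\setminus0)$. We write $H^m_0$ for cohomology with supports at the origin. The link of $Y$ is a closed oriented $(n-2)$-connected manifold of dimension $2n-1$, and $H^m_0(Y;\QQ)$ is its reduced cohomology in degree $m-1$. Hence
\begin{equation}\label{odd}
H^m_0(Y;\QQ)=0\quad\text{for odd }m\neq n.
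\end{equation}

\subsection{Two Hodge filtrations}\label{filt}
For $k=\QQ$ or $\CC$, let $L\Omega^i_{Y/k}$ be the $i$th derived exterior power of the cotangent complex. Let $\widehat{L\Omega}_{Y/k}$ be the Hodge-completed derived de Rham complex. Its quotient $L\Omega^{<j}_{Y/k}$ is an iterated extension of the $L\Omega^i_{Y/k}[-i]$ with $0\leq i<j$. The complex $\widehat{L\Omega}_{Y/\CC}$ computes singular cohomology with complex coefficients \cite{Bh}.

It maps, compatibly with filtrations, to the Du Bois complex $\DB^\bullet_Y$. The graded piece $\DB^i_Y$ computes the cdh cohomology of $\Omega^i_{-/\CC}$; see \cite{HJ}. By \cite{Sa2}, $\DB_Y^\bullet$ is the filtered de Rham complex of the constant complex of mixed Hodge modules $\QQ_Y^H$.

\begin{lemma}\label{depth}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The fibre of $L\Omega^{<j}_{Y/\QQ}\to L\Omega^{<j}_{Y/\CC}$ has $H^m_0=0$ for $m\leq n$.
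\item $H^m_0(Y_{\cdh},\Omega^{<j}_{-/\QQ})=0$ for $m<n$.
\item The kernel of $H^n_0(Y;\CC)\to H^n_0(Y,L\Omega^{<p}_{Y/\CC})$ is contained in $F^pH^n_0(Y;\CC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $Y$ is a hypersurface, $L\Omega^i_{Y/\CC}$ is a complex of vector bundles in degrees $[-i,0]$. Since $Y$ is Cohen--Macaulay of dimension $n$,
\[ H^m_0(Y,L\Omega^i_{Y/\CC})=0\quad\text{for }m+i<n. \]
The fibre of $L\Omega^i_{Y/\QQ}\to L\Omega^i_{Y/\CC}$ has a finite filtration with quotients $\Omega^a_{\CC/\QQ}\otimes_\CC L\Omega^{i-a}_{Y/\CC}$, where $a\geq1$. So its $H^m_0$ vanishes for $m+i\leq n$. Shifting by $[-i]$ and taking extensions gives (a).

(b) We follow the depth estimate of Musta\c t\u a and Popa \cite{MP}. For a mixed Hodge module $\cM$ on $Y$, the Grothendieck dual of $\gr^F_k\DR(\cM)$ is $\gr^F_{-k}\DR(\mathbb{D}\cM)$; see \cite[\S 2.4]{Sa1}. The latter lies in degrees $\leq0$. Local duality gives
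\begin{equation}\label{mhm}
H^m_0\big(Y,\gr^F_k\DR(\cM)\big)=0\quad\text{for }m<0.
\end{equation}
On a hypersurface $\QQ_Y[n]$ is perverse, so $\QQ^H_Y[n]$ is a single mixed Hodge module. It has $\gr^F_{-i}\DR=\DB^i_Y[n-i]$. Thus $H^m_0(Y,\DB^i_Y)=0$ for $m+i<n$.

Every variety is cdh-locally smooth. Hence the cdh sheaf $\Omega^i_{-/\QQ}$ has a finite filtration with quotients $\Omega^a_{\CC/\QQ}\otimes\Omega^{i-a}_{-/\CC}$, where $a\geq0$. Therefore $H^m_0(Y_\cdh,\Omega^i_{-/\QQ})=0$ for $m+i<n$, and (b) follows.

(c) The largest submodule of $\QQ^H_Y[n]$ supported at the origin is the mixed Hodge structure $H^n_0(Y)$. Let $\cM$ be the quotient by it. Morphisms of mixed Hodge modules are strict for $F$, so there is an exact sequence
\[ H^{-1}_0\big(Y,\DR(\cM)/F_{-p}\big)\to H^n_0(Y;\CC)/F^p\to H^n_0(Y,\DB^{<p}_Y). \]
The first group vanishes by \eqref{mhm}. The map from $H^n_0(Y;\CC)$ to the last group factors through $H^n_0(Y,L\Omega^{<p}_{Y/\CC})$, which proves (c).
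\end{proof}

\subsection{Exceptional fibres}\label{exc}
Let $\tY\to Y$ be proper and an isomorphism over $Y\setminus0$, with fibre $E$ over the origin. If $F$ satisfies cdh descent, then $F(Y\on0)$ is the fibre product of $F(\tY\on E)$ and $F(\CC)$ over $F(E)$. So there is an exact sequence, natural in $F$,
\begin{equation}\label{MV}
F_m(\tY\on E)\oplus F_m(\CC)\to F_m(E)\xrightarrow{\ \delta\ }F_{m-1}(Y\on0)\to F_{m-1}(\tY\on E)\oplus F_{m-1}(\CC).
\end{equation}
In singular cohomology, $\delta:H^{2p}(E)\to H^n_0(Y)$ is a morphism of mixed Hodge structures. It is surjective when $\tY$ is smooth, because $H^n_E(\tY)\to H^n(E)$ is then injective by semipurity \cite[\S 6.2]{PS}.

We call $f$ \emph{semi-quasihomogeneous} for positive integer weights $w_0,\dots,w_n$ if its part $\bar f$ of lowest weighted degree has an isolated critical point. Then $X:=\{\bar f=0\}\subset\PP(w_0,\dots,w_n)$ has dimension $2p$ and quotient singularities. In particular it satisfies rational Poincar\'e duality, and we call a cohomology class on $X$ \emph{algebraic} if it is dual to a cycle with rational coefficients. With $h$ the class of $\cO(1)$, put
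\[ H^{2p}_{\mathrm{prim}}(X):=H^{2p}(X;\QQ(p))/\QQ h^p. \]

\begin{lemma}\label{sqh}
Let $f$ be semi-quasihomogeneous, and let $\tY\to Y$ be the weighted blow-up, whose reduced exceptional fibre is $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a finite map $\varphi:\A^{n+1}\to\A^{n+1}$, whose $i$th component is a form of degree $w_i$, such that $X':=\{\bar f\circ\varphi=0\}\subset\PP^n$ is smooth. Let $Y':=\varphi^{-1}(Y)$, and let $\pi:X'\to X$ be the induced map. The ordinary blow-up $\tY'$ of $Y'$ at the origin is smooth along its exceptional fibre $X'$. Its boundary map $\delta'$ satisfies $\varphi^*\delta=\delta'\pi^*$.
\item A class $\gamma\in H^{2p}(X;\QQ(p))$ is algebraic if and only if $\pi^*\gamma$ is algebraic.
\item $\delta$ induces an isomorphism of Hodge structures $H^{2p}_{\mathrm{prim}}(X)\cong H^n_0(Y;\QQ(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
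(a) Choose the forms generally. Their only common zero is the origin, so $\varphi$ is finite and $\varphi_*\cO$ is free. The evaluation map $(\varphi,y)\mapsto\varphi(y)$ is smooth where $y\neq0$. Hence the preimage under it of the smooth variety $\{\bar f=0\}\setminus0$ is smooth, and generic smoothness shows that $X'$ is smooth.

The initial form of $f\circ\varphi$ is $\bar f\circ\varphi$. So the exceptional fibre of $\tY'$ is the smooth Cartier divisor $X'$. The map $\varphi$ induces a finite map of Rees algebras, hence a morphism $\tY'\to\tY$ extending $\pi$. This gives the formula.

(b) If $\gamma$ is algebraic, it is supported on a closed subset of codimension $p$. The same is then true of $\pi^*\gamma$, which is therefore algebraic on the smooth variety $X'$. Conversely, $\pi_*\pi^*\gamma=(\deg\pi)\gamma$.

(c) The map $\pi^*$ is injective, and a smooth hypersurface of even dimension has no odd cohomology. So $X$ has none either.

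The $i$th chart of $\tY$ is given by $x_i=t^{w_i}$ and $x_j=t^{w_j}y_j$. It is a quotient by $\mu_{w_i}$ of a hypersurface $\bar f(y)+t\,r(t,y)=0$, where $y_i=1$, and this hypersurface is smooth along $t=0$. Thus $\tY$ is a rational homology manifold, and $H^n_X(\tY;\QQ)\cong H_n(X;\QQ)=0$. By \eqref{MV}, $\delta$ is surjective.

The kernel of $\delta'$ is the image of $H^{2p}_{X'}(\tY')=H^{2p-2}(X')(-1)$. This is the line spanned by $\pi^*h^p$. Finally, $\varphi^*$ is injective on $H^n_0$, because a finite flat morphism has a trace. So the kernel of $\delta$ is $\QQ h^p$.
\end{proof}

\section{$G$-equivariant theory}

\subsection{$G$-equivariant matrix factorizations}\label{gmat}
Now let $n$ be arbitrary. Let $G$ be a finite group acting linearly and preserving $U$ and $f$. An object of $\MF_G(Q,f)$ is a $\ZZ/2$-graded finitely generated projective $Q$-module with a compatible $G$-action and an odd equivariant endomorphism whose square is $f$. We always pass to the idempotent completion. We regard the result as a dg-category over $A:=\CC[\beta^{\pm1}]$, with $\deg\beta=2$. It is Morita equivalent to the derived category of coherent factorizations \cite{BFK}, on which pushforward along a closed immersion is defined.

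Let $f_g$ be the restriction of $f$ to the fixed locus $U^g$. Along $U^g$ the invariant form $df$ has no normal component. So the origin is also the only critical point of $f_g$.

We use three standard facts about the trivial group; see \cite{Dy}.
\begin{itemize}
\item The category depends only on the formal germ of $f$.
\item It is unchanged when $xy$ is added to $f$ in two new variables (Kn\"orrer periodicity).
\item Its Hochschild homology over $A$ is the Jacobian ring, placed in the degrees congruent to $n+1$ modulo $2$.
\end{itemize}

\subsection{Chern characters and Hodge classes}\label{chern}
For a dg-category $\cC$ over $A$, we write $HH(\cC)$, $HN(\cC)$, $HP(\cC)$ and $HC(\cC)$ for Hochschild, negative cyclic, periodic cyclic and cyclic homology over $A$. These are the theories of \cite{BW1,KK}. For $\MF_G(Q,f)$, the group $HN_*$ is the invariant part of the sum of the completed Brieskorn lattices of the $f_g$, and it embeds in $HP_*$. We write $HP(\cC/k)$, and so on, for the theories over $k=\CC$ or $\QQ$.

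Homotopy $K$-theory $KH$ is the $\A^1$-localization of nonconnective $K$-theory. Since $HP(-/\CC)$ is $\A^1$-invariant, the Chern character $K\to HP(-/\CC)$ extends uniquely to $KH$. It also factors through Blanc's topological $K$-theory $K^\ttop$. On separated schemes of finite type, $K^\ttop\to HP(-/\CC)$ is the usual topological Chern character \cite{Bl}. All these theories are localizing invariants.

\begin{definition}\label{def}
Compose the Chern characters with $HP_0(\cC/\CC)\to HP_0(\cC)$. Let $\Alg(\cC)$ be the image of $K_0(\cC)_\QQ$, and let $\Mot(\cC)$ be the image of $KH_0(\cC)_\QQ$. Let $\Hdg(\cC)$ be the intersection of the images of $K_0^\ttop(\cC)_\QQ$ and $HN_0(\cC)$.
\end{definition}

The Chern character of $K$-theory factors through $HN$. So $\Alg\subseteq\Hdg$ and $\Alg\subseteq\Mot\cap HN_0$. For an even number of variables, Lemma~\ref{wang} below shows that $\Alg=\Hdg$ is the nc Hodge condition of \cite{BW2}.

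\subsection{Reduction to the fixed loci}\label{fixed}
The following is a version for matrix factorizations of the decomposition theorems of Vistoli \cite{Vi} and of Tabuada and Van den Bergh \cite{TV}.

\begin{proposition}\label{reduce}
If one of the equalities $\Alg=\Mot\cap HN_0$ and $\Alg=\Hdg$ holds for $\MF(U^g,f_g)$ for every $g\in G$, then the same equality holds for $\MF_G(Q,f)$.
\end{proposition}

\begin{proof}
For a cyclic subgroup $\sigma\subseteq G$, let $\theta_\sigma$ be the function equal to $|\sigma|$ on the generators of $\sigma$ and to $0$ elsewhere. It is a virtual character, and $\sum_\sigma\Ind_\sigma^G\theta_\sigma=|G|$; see \cite[\S 9.4]{Se}.

The ideal of $i:U^\sigma\hookrightarrow U$ is generated by a representation $V$ of $\sigma$ that consists of linear forms and has no invariants. Put $\lambda_\sigma:=\sum_k(-1)^k[\Lambda^kV]$. Its character at a generator $g$ is $\det(1-g\,|\,V)\neq0$. The ring $R(\sigma)_\QQ$ is a product of cyclotomic fields. The element $\theta_\sigma$ lies in the factor belonging to the generators, and $\lambda_\sigma$ is nonzero in that factor. So $\theta_\sigma=r_\sigma\lambda_\sigma$ for some $r_\sigma\in R(\sigma)_\QQ$.

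The endofunctor $i_*i^*$ of $\MF_\sigma(Q,f)$ is the tensor product with the Koszul complex of $V$. It has a finite filtration whose quotients are the functors $\Lambda^kV[k]\otimes-$. By additivity it acts as $\lambda_\sigma$ on $HP$. With the projection formula we obtain
\begin{equation}\label{artin}
|G|\cdot\mathrm{id}=\sum_\sigma\Ind^G_\sigma\circ\, r_\sigma\circ i_*\circ i^*\circ\Res^G_\sigma
\quad\text{on }HP_0(\MF_G(Q,f)).
\end{equation}

Each map here is a rational combination of maps induced by $A$-linear functors. So each preserves $\Alg$, $\Mot$, $\Hdg$ and $HN_0$. The target of $i^*$ is a sum of copies of $\MF(U^g,f_g)$, one for each character of $\sigma=\langle g\rangle$. Take $c$ in $\Mot\cap HN_0$, respectively in $\Hdg$. By hypothesis every $i^*\Res^G_\sigma c$ is algebraic, and then so is $c$ by \eqref{artin}.
\end{proof}

\subsection{The boundary map}\label{bdry}
Let $n=2p+1\geq3$ and $\cD:=\MF(Q,f)$. The next lemma is a form of the Wang triangle of \cite{BW2}.

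\begin{lemma}\label{wang}
The map $HP_0(\cD/\CC)\to HP_0(\cD)$ is injective. A class maps into $HN_0(\cD)$ if and only if it comes from $HN_0(\cD/\CC)$.
\end{lemma}

\begin{proof}
We have $HH(\cD)=HH(\cD/\CC)\otimes_{HH(A/\CC)}A$. By the Hochschild--Kostant--Rosenberg theorem, $HH(A/\CC)=A\oplus A\,d\log\beta$. So the fibre of $HH(\cD/\CC)\to HH(\cD)$ is $HH(\cD)[1]$, whose homology lies in odd degrees.

The periodic and cyclic homologies of this fibre then also lie in odd degrees. Hence the maps $HP_0(\cD/\CC)\to HP_0(\cD)$ and $HC_{-2}(\cD/\CC)\to HC_{-2}(\cD)$ are injective. Now use the exact sequences $HN_0\to HP_0\to HC_{-2}$.
\end{proof}

The category $\cD$ is the idempotent completion of $D^b_0(Y)/\mathrm{Perf}_0(Y)$, where the subscript means support at the origin \cite{Or}. So every localizing invariant $F$ has a boundary map
\[ \partial:F_0(\cD)\to F_{-1}(Y\on0). \]
By \eqref{odd},
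\begin{equation}\label{HPloc}
HP_{-1}(Y\on0/\CC)=\bigoplus_jH^{2j+1}_0(Y;\CC)=H^n_0(Y;\CC).
\end{equation}

\begin{lemma}\label{partial}
The map $\partial$ is surjective for $K$ and injective for $HP(-/\CC)$.
\end{lemma}

\begin{proof}
We have $K_{-1}(D^b_0(Y))=0$ by \cite{Sc}, which gives the first claim. By d\'evissage \cite{BW3}, the space $HP_0(D^b_0(Y)/\CC)$ is spanned by the Chern character of the residue field. The class of the residue field is torsion in $G_0$ of any local ring of positive dimension. Hence it is torsion in $K_0(\cD)$, and its Chern character in $HP_0(\cD/\CC)$ is zero.
\end{proof}

By the two lemmas, $\partial$ embeds $\Hdg(\cD)$ in $H^n_0(Y;\QQ(p))$.

\subsection{The motivic filtration}\label{motfil}
On schemes of finite type over $\CC$, and for $k=\QQ$ or $\CC$, the theories $HN(-/k)$ and $HP(-/k)$ carry natural split filtrations. Their $j$th graded pieces are $R\Gamma(-,\widehat{L\Omega}{}^{\geq j}_{-/k})[2j]$ and $R\Gamma(-,\widehat{L\Omega}_{-/k})[2j]$. We need the following results, in which $L$ denotes cdh sheafification.

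\begin{theorem}[\cite{CHSW,CHW,EM}]\label{square}
There are natural decreasing filtrations on $K$ and $KH=LK$ with these properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Chern character gives a cartesian square of filtered presheaves
\[ \xymatrix{K\ar[r]\ar[d] & HN(-/\QQ)\ar[d]\\ KH\ar[r] & L\,HN(-/\QQ).} \]
\item The filtered presheaf $HP(-/\QQ)$ satisfies cdh descent.
\item The filtration on $K_\QQ$ splits naturally.
\end{enumerate}
\end{theorem}

By (b) there is a composite $KH\to L\,HN(-/\QQ)\to HP(-/\QQ)\to HP(-/\CC)$. It extends the Chern character of $K$, so by uniqueness it is the map of \S~\ref{chern}. For any of these theories we put $F_{\leq p}:=F/\Fil^{p+1}F$. Define
\[ C^k:=\mathrm{cofib}\big(HN(-/k)_{\leq p}\to HP(-/k)_{\leq p}\big). \]
It has a finite filtration with graded pieces
\begin{equation}\label{grC}
R\Gamma(-,L\Omega^{<j}_{-/k})[2j],\qquad 1\leq j\leq p.
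\end{equation}

\section{Proof of the main theorem}\label{mainproof}
Through Lemma~\ref{three} we assume $n=2p+1\geq3$, and we write $\cD=\MF(Q,f)$.

\begin{theorem}\label{lift}
Let $b\in KH_{-1}(Y\on0)_\QQ$, and suppose that $\ch(b)\in H^n_0(Y;\CC)$ comes from $HN_{-1}(Y\on0/\CC)$. Then $\ch(b)=\ch(b')$ for some $b'\in K_{-1}(Y\on0)_\QQ$.
\end{theorem}

\begin{proof}
All presheaves in this proof are rationalized and evaluated on $Y$ with supports at the origin. Let $R$ be the cofibre of $K_{\leq p}\to KH_{\leq p}$, and let $o(b)\in\pi_{-1}R$ be the image of $b$. We claim that $o(b)=0$.

By Theorem~\ref{square}(a), $R$ is also the cofibre of the first arrow in
\[ HN(-/\QQ)_{\leq p}\to L\,HN(-/\QQ)_{\leq p}\to HP(-/\QQ)_{\leq p}. \]
The cofibre of the composite is $C^\QQ$. By Theorem~\ref{square}(b), the cofibre of the second arrow is $LC^\QQ$. So there is a cofibre sequence $R\to C^\QQ\to LC^\QQ$. Consider the maps
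\begin{equation}\label{two}
\pi_{-1}R\to\pi_{-1}C^\QQ\to\pi_{-1}C^\CC.
\end{equation}
By construction their composite sends $o(b)$ to the image of $\ch(b)$. This image is zero by hypothesis. It therefore suffices to show that both maps in \eqref{two} are injective.

The kernel of the first map is a quotient of $\pi_0LC^\QQ$. By \eqref{grC}, this group is built from subquotients of
\[ H^{2j}_0(Y_\cdh,\Omega^{<j}_{-/\QQ}),\qquad 1\leq j\leq p. \]
These vanish by Lemma~\ref{depth}(b), since $2j\leq n-1$.

The kernel of the second map is a quotient of $\pi_{-1}$ of the fibre of $C^\QQ\to C^\CC$. This group is built from subquotients of
\[ H^{2j+1}_0\big(Y,\mathrm{fib}(L\Omega^{<j}_{Y/\QQ}\to L\Omega^{<j}_{Y/\CC})\big),\qquad 1\leq j\leq p. \]
These vanish by Lemma~\ref{depth}(a), since $2j+1\leq n$. The claim follows.

Thus the image of $b$ in $\pi_{-1}KH_{\leq p}$ lifts to $\pi_{-1}K_{\leq p}$. By Theorem~\ref{square}(c) it lifts further to some $b'\in\pi_{-1}K$. The classes $\ch(b)$ and $\ch(b')$ agree in $\pi_{-1}HP(-/\CC)_{\leq p}$. By \eqref{HPloc}, the group $\pi_{-1}HP(-/\CC)$ is concentrated in weight $p$. So the two classes are equal.
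\end{proof}

\begin{corollary}\label{key}
Let $c\in HP_0(\cD/\CC)$ map into $HN_0(\cD)$. If $\partial c$ is the Chern character of a class in $KH_{-1}(Y\on0)_\QQ$, then $c$ is the Chern character of a class in $K_0(\cD)_\QQ$. In particular $\Alg(\cD)=\Mot(\cD)\cap HN_0(\cD)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{wang}, $c$ comes from $HN_0(\cD/\CC)$. So $\partial c$ comes from $HN_{-1}(Y\on0/\CC)$, and Theorem~\ref{lift} gives $\partial c=\ch(b')$ with $b'\in K_{-1}(Y\on0)_\QQ$. By Lemma~\ref{partial} we may write $b'=\partial\alpha$, and then $c=\ch(\alpha)$. If $c=\ch(a)$ with $a\in KH_0(\cD)_\QQ$, the hypothesis on $\partial c$ holds because $\partial c=\ch(\partial a)$.
\end{proof}

\begin{Rmk}\label{general}
If $\tY$ is smooth, then $KH_{-1}(\tY\on E)=0$. So $\delta:KH_0(E)\to KH_{-1}(Y\on0)$ is surjective by \eqref{MV}. Hence, for every $f$, a Hodge class $c$ is algebraic if and only if $\partial c=\delta(\ch_p\xi)$ for some $\xi\in KH_0(E)_\QQ$. Only the reduced projective scheme $E$ enters this condition, and none of its infinitesimal neighbourhoods.
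\end{Rmk}

\begin{lemma}\label{type}
If $c\in\Hdg(\cD)$, then $\partial c\in H^n_0(Y;\QQ(p))\cap F^p$.
\end{lemma}

\begin{proof}
The class $\partial c$ comes from $K^\ttop_{-1}(Y\on0)_\QQ$, so it is rational. By Lemma~\ref{wang} it also comes from $HN_{-1}(Y\on0/\CC)$. So it vanishes in $H^n_0(Y,L\Omega^{<p}_{Y/\CC})$, and Lemma~\ref{depth}(c) applies.
\end{proof}

\begin{theorem}\label{var}
Let $f$ be semi-quasihomogeneous. Then $\delta^{-1}\partial$ embeds $\Hdg(\cD)$ in the space of Hodge classes of $H^{2p}_{\mathrm{prim}}(X)$. A class $c\in\Hdg(\cD)$ lies in $\Alg(\cD)$ if and only if $\delta^{-1}\partial c$ is algebraic on $X$.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{sqh}(c) and \ref{type}. Write $\partial c=\delta\gamma$ with $\gamma\in H^{2p}(X;\QQ(p))$, and use the notation of Lemma~\ref{sqh}. For $\xi\in K_0(X')_\QQ$ we have $\ch(\delta'\xi)=\delta'(\ch_p\xi)$, by \eqref{odd} applied to $Y'$.

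Suppose that $\gamma$ is algebraic. Then $\pi^*\gamma=\ch_p\xi$ for some $\xi\in K_0(X')_\QQ$, and so
\[ \varphi^*\partial c=\delta'\pi^*\gamma=\ch(\delta'\xi). \]
The module $\varphi_*\cO_{Y'}$ is free, say of rank $e$. Thus $\varphi_*$ preserves perfect complexes supported at the origin, and $\varphi_*\varphi^*=e$ on every localizing invariant. Hence $\partial c=\ch(e^{-1}\varphi_*\delta'\xi)$, with $\varphi_*\delta'\xi\in KH_{-1}(Y\on0)_\QQ$. By Corollary~\ref{key}, $c$ is algebraic.

Conversely, suppose that $c=\ch(\alpha)$. Since $\tY'$ is smooth along $X'$, the sequence \eqref{MV} shows that the image of $\varphi^*\partial\alpha$ in $KH_{-1}(Y'\on0)_\QQ$ is $\delta'\xi$ for some $\xi\in K_0(X')_\QQ$. Then $\pi^*\gamma-\ch_p\xi$ lies in $\ker\delta'=\QQ\,\pi^*h^p$. So $\pi^*\gamma$ is algebraic, and $\gamma$ is algebraic by Lemma~\ref{sqh}(b).
\end{proof}

\begin{lemma}\label{three}
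If $n=3$, then $\Alg(\cD)=\Hdg(\cD)$ for every $f$.
\end{lemma}

\begin{proof}
Choose a resolution whose reduced exceptional fibre $E$ is a simple normal crossing divisor. Let $c\in\Hdg(\cD)$. By \S~\ref{exc} we can write $\partial c=\delta\gamma$ with $\gamma\in H^2(E;\QQ(1))$.

The kernel of $\delta$ is spanned by the classes of the components of $E$, so it lies in $F^1$. Lemma~\ref{type} and strictness then give $\gamma\in F^1$. Thus $\gamma$ vanishes in $\gr^0_FH^2(E;\CC)=H^2(E,\cO_E)$. By the exponential sequence and GAGA, a multiple of $\gamma$ is the first Chern class of a line bundle on $E$. Now apply Remark~\ref{general}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (2) is Theorem~\ref{var}.

For (1) and (3), we first check that the hypotheses pass to each $f_g$. In case (3a), the fixed space of $g$ is a graded subspace, and $\bar f$ is $G$-invariant. So the restriction of $\bar f$ has an isolated critical point and is the principal part of $f_g$. In case (3b), the Hessian is block diagonal with respect to the fixed space and its invariant complement. So the corank of $f_g$ is at most that of $f$. By Proposition~\ref{reduce} we may therefore assume that $G$ is trivial.

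If the number of variables is odd, then Hochschild homology lies in odd degrees. So $HP_0=0$ and there is nothing to prove.

Suppose that the number of variables is even and the corank is at most $4$. By the splitting lemma, finite determinacy and Kn\"orrer periodicity, we may assume that there are exactly four variables. Then Corollary~\ref{key} gives (1), and Lemma~\ref{three} gives (3).

In the remaining case $n=2p+1\geq5$. Corollary~\ref{key} gives (1), and Theorem~\ref{var} gives (3a).
\end{proof}

We say that $\bar f$ is of \emph{Delsarte type} if the exponent vectors of its monomials are linearly independent. Every invertible polynomial is of this type.

\begin{corollary}\label{cor}
Consider semi-quasihomogeneous polynomials $f$ with finite groups $G$ of linear symmetries that preserve the grading.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The Hodge conjecture holds for all the categories $\MF_G(Q,f)$ if and only if it holds for all smooth projective hypersurfaces.
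\item Grant the theorem of \cite{OA}: every rational Hodge class on a complex abelian variety with complex multiplication is algebraic. Then the Hodge conjecture holds for $\MF_G(Q,f)$ whenever $\bar f$ is of Delsarte type and $G$ is diagonal.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma~\ref{sqh}(b), the conjecture for the smooth hypersurface $X'$ implies the conjecture for $X$. So part (3a) of the Main Theorem gives one implication. The other is the homogeneous case treated in \cite{BW2}.

(2) The restriction of $\bar f$ to a coordinate subspace is again of Delsarte type. So it suffices to prove the Hodge conjecture for $X$. We use the method of Shioda. The Jacobian of a Fermat curve has complex multiplication. By the inductive structure of Fermat varieties \cite{SK}, the theorem of \cite{OA} therefore gives the Hodge conjecture for every Fermat hypersurface.

Following Jannsen \cite[\S 7]{Ja}, say that a variety $T$ satisfies the Hodge conjecture if, for every $k$, the Hodge classes in $W_{-2k}H^{\mathrm{BM}}_{2k}(T;\QQ)$ are algebraic. These Hodge structures are polarizable. Their localization sequences are right exact, and finite surjections induce surjections on them. So the property passes to open subsets and to images under finite maps. It also holds for $T$ if it holds for each stratum of a stratification of $T$.

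Stratify $X$ by the torus orbits of $\PP(w_0,\dots,w_n)$. A nonempty stratum is either a whole torus or a hypersurface $c_0+\sum_kc_k\chi_k=0$ in a torus, where the $\chi_k$ are independent characters. After an isogeny we may assume that $\chi_k=y_k^M$ for some $M$, where the $y_k$ are part of a coordinate system. The stratum is thus the image, under a finite map, of an open subset of the product of a Fermat hypersurface with a power of $\PP^1$. So every stratum satisfies the Hodge conjecture, and hence so does $X$.
\end{proof}

\begin{Rmk}
The embedding in Theorem~\ref{var} need not be surjective, so the lattice condition in the Main Theorem cannot be dropped. Take $n=3$ and $f=f_d+f_{d+1}$, a sum of forms of the indicated degrees. The obstruction to extending a line bundle on $X$ to the first neighbourhood of $X$ in $\tY$ lies in $H^2(X,\cO(1))$. In Griffiths' description by the Jacobian ring $J$ of $f_d$, it is the product in $J_{3d-3}$ of $f_{d+1}$ with the primitive part of the Chern class in $J_{2d-4}$. Let $d\geq5$, and suppose that this primitive part is nonzero. Then Macaulay duality shows that the product is nonzero for general $f_{d+1}$. The resulting class lies in $\Mot$ but not in $\Alg$.
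\end{Rmk}

\end{document}
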